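\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\norm}[1]{\| #1 \|}

\title{Locality-Sensitive Orderings from a Single Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Har-Peled and Jones proved that $[0,1)^d$ has
$O_d(\eps^{-d}\log(1/\eps))$ orderings such that every pair of points
$p,q$ is separated, in one of them, only by points within distance
$\eps\norm{p-q}$ of $p$ or of $q$. We give a short, self-contained proof
of their theorem. All our orderings are scaled and translated copies of
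one lexicographic ordering, whose only special feature is that the grid
cell $v$ is immediately followed by the cell $2v$. The proof needs
neither the shifting lemma for quadtrees nor a covering of the clique by
Hamiltonian paths.

Two points are compared with $O(d)$ operations, independently of $\eps$.
We also show that the number of orderings is optimal for every fixed $d$,
including the logarithmic factor.
\end{abstract}

\section{Preface}

Sorting a point set in the plane separates some points that are close to
each other, whichever order is used. Locality-sensitive orderings repair
this by sorting several times. For each pair $p,q$, one of the orders
should list a tiny cube around $p$, and directly afterwards a tiny cube
around $q$. Many proximity questions can then be answered by looking at
neighbors in a few sorted lists.

The known construction overcomes two obstacles, one after the other. The
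pair may be split by the boundary of a large grid cell, so it tries
several shifts of the grid and argues that one of them is harmless. The
pair may then occupy any two subcells of its cell, so it tries many orders
of the subcells and argues that one of them makes these two adjacent.

Here one translation does both jobs. Give each subcell an address, namely
its position relative to the center of the cell. Fix, once and for all, an
order in which the address $v$ is followed by the address $2v$. Given $p$
and $q$, \emph{translate them so that the address of $p$ is the vector
from $p$ to $q$}. The address of $q$ is then twice that vector. Thus the
two points lie in the same cell, and in consecutive subcells. The
translation matters only modulo a cell, and only up to a fraction of a
subcell, so $O_d(\eps^{-d})$ translations are enough.

\section{Introduction}

\paragraph*{Locality-sensitive orderings.}
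Let $\norm{\cdot}$ be the Euclidean norm. A total order of $[0,1)^d$
\emph{serves} the pair $p,q$ if every point lying between them in this
order is within distance $\eps\norm{p-q}$ of $p$ or of $q$. The main
theorem of Chan, Har-Peled and Jones~\cite{CHJ20} states that, for
$\eps\in(0,1/2]$, some $O_d(\eps^{-d}\log(1/\eps))$ orderings together
serve all pairs, and that two points can be compared in any of these
orderings using $O(d\log(1/\eps))$ arithmetic and bitwise operations.
(The constants in $O_d$ and $\Omega_d$ may depend on $d$.)

\paragraph*{Quadtrees and shifting.}
Their orderings generalize the Z-order~\cite{Mor66}, and their proof has
three geometric and combinatorial ingredients.
\begin{enumerate}
\item[(i)] Chan's shifting lemma~\cite{Cha98}, which improves on a result
  of Bern~\cite{Ber93}, puts $p$ and $q$ in a common quadtree cell of size
  $O_d(\norm{p-q})$.
\item[(ii)] The levels of the quadtree are divided among about
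  $\log(1/\eps)$ trees of large degree.
\item[(iii)] Walecki's decomposition of the clique into Hamiltonian
  paths~\cite{Als08} makes any two children of a node adjacent in some
  order.
\end{enumerate}
The later constructions that we know of do not shorten this route. Gao and
Har-Peled~\cite{GH24} review the proof with the same ingredients, and note
that random permutations can stand in for (iii) at the price of another
logarithm. They use this framework to save a factor of $1/\eps$ under a
weaker notion of locality. Filtser and Le~\cite{FL22} combine (iii) with
ultrametric covers to handle doubling metrics, and La and Le~\cite{LL24}
give a dynamic construction for such metrics. Both of these constructions
use $\eps^{-O(d)}$ orderings.

\paragraph*{Main new technique: aiming the translation.}
We prove the full theorem (Theorem~\ref{thm:main}) without (i) and (iii).
No bad shifts have to be ruled out, since we choose the translation that
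sends $p$ to a prescribed spot. No family of permutations has to be
designed, since one order of the subcells works for all pairs. What
remains of (ii) is a division with remainder. The locality proof consists
of Lemmas~\ref{lem:double} and~\ref{lem:lex}, both nearly immediate, and
the three paragraphs that follow Theorem~\ref{thm:main}. The comparison
procedure is Lemma~\ref{lem:compare}. None of these relies on an outside
result.

Several ideas are borrowed. Lexicographic orders in a large base, with one
class of scales for each bit of a digit, come from~\cite{CHJ20}. That the
fractions with a fixed odd denominator look alike at all dyadic scales is
the observation behind Chan's lemma~\cite{Cha98}, and behind the one-third
trick of harmonic analysis. Translating one pattern that contains every
difference is the difference method of design theory, as in Rosa's
graceful labelings~\cite{Ros67}; Walecki's paths are also rotations of one
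pattern. What appears to be new is that the translation of the pattern and
the shift of the grid can be the same operation.

\paragraph*{Consequences.}
The construction also gives slightly better bounds; see
Table~\ref{tab:results}. Comparisons take $O(d)$ operations, a bound that
\cite{CHJ20} obtains for integer inputs on the word RAM. Separately,
Lemma~\ref{lem:lower} adds the missing logarithm to the lower bound of Gao
and Har-Peled~\cite{GH24}.

\begin{table}[t]
\centering
\begin{tabular}{lll}
reference & \# orderings & comparison \\ \hline
Chan, Har-Peled and Jones~\cite{CHJ20}
  & $O(d^{3/2}/\eps)^d\log(1/\eps)$ \rule{0pt}{2.6ex}
  & $O(d\log(1/\eps))$ \\
Theorem~\ref{thm:main} & $O(d^{1/2}/\eps)^d\log(1/\eps)$ & $O(d)$ \\ \hline
Gao and Har-Peled~\cite{GH24} & $\Omega_d(\eps^{-d})$ \rule{0pt}{2.6ex} & \\
Lemma~\ref{lem:lower} & $\Omega_d(\eps^{-d}\log(1/\eps))$ &
\end{tabular}
\caption{Upper and lower bounds for families of orderings that serve all
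pairs in $[0,1)^d$.}
\label{tab:results}
\end{table}

\paragraph*{Computational model and notation.}
We count operations as in~\cite{CHJ20}, on a unit-cost real RAM with
arithmetic, comparisons and bitwise operations, but with no floor
instruction. The only bitwise operation we use is the bitwise-and
$\wedge$. Binary expansions are the usual ones, which never end in an
infinite run of ones. This is a strong model (see de~Berg et
al.~\cite{BCHR26}), and it plays a role only in the running times.

Throughout, $B=2^E$ is the power of two with
\[
   16\sqrt d/\eps \;\le\; B \;<\; 32\sqrt d/\eps ,
\]
and $h=(B/2,\dots,B/2)\in\ZZ^d$. Floors and remainders of vectors are
taken coordinatewise.

\section{Locality-sensitive orderings}

\subsection{Ordering one grid}

\begin{defn}
An \emph{address} is a vector $c\in\{-B/2,\dots,B/2-1\}^d$. Let
$\lambda(c)$ be the largest power of two dividing all coordinates of $c$,
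with $\lambda(0)=1$. We sort the addresses lexicographically by the key
$\bigl(c/\lambda(c),\,\lambda(c)\bigr)$.
\end{defn}

For $d=1$ and the toy value $B=16$, the sorted list is
\[
  -7 \;\mid\; -5 \;\mid\; -3,-6 \;\mid\; -1,-2,-4,-8 \;\mid\; 0
  \;\mid\; 1,2,4 \;\mid\; 3,6 \;\mid\; 5 \;\mid\; 7 .
\]

\begin{lemma}\label{lem:double}
If $v\neq0$ and $2v$ are addresses, then $2v$ immediately follows $v$.
\end{lemma}
\begin{proof}
Their keys are $(c,\lambda)$ and $(c,2\lambda)$ for the same $c$ and
$\lambda$, and no power of two lies strictly between $\lambda$ and
$2\lambda$.
\end{proof}

\subsection{Ordering the space}

Write a number or a point $x$, with coordinates in $[0,B)$, in base $B$:
\[
   x=\sum_{\ell\ge0}x[\ell]\,B^{-\ell},
   \qquad\text{where}\quad x[\ell]=\floor{B^\ell x}\bmod B .
\]

\begin{defn}
The \emph{address of $x\in[0,B)^d$ at level $\ell$} is $x[\ell]-h$. The
total order $\prec$ on $[0,B)^d$ is the lexicographic order of these
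sequences of addresses. That is, two distinct points are ordered by their
addresses at the first level where they differ.
\end{defn}

\begin{lemma}\label{lem:lex}
Let $v\ne0$ and $2v$ be addresses. Suppose that $x,y\in[0,B)^d$ satisfy
\[
   \floor{B^ix}=Bb+h+v \qquad\text{and}\qquad \floor{B^iy}=Bb+h+2v
\]
for some $i\ge1$ and $b\in\ZZ^d$. Then $x\prec y$, and every $u$ with
$x\prec u\prec y$ has $\floor{B^iu}=\floor{B^ix}$ or
$\floor{B^iu}=\floor{B^iy}$.
\end{lemma}
\begin{proof}
The base-$B$ digits of $\floor{B^ix}$ are $x[0],\dots,x[i]$. So $x$ and
$y$ agree at all levels before $i$, and have the addresses $v$ and $2v$ at
level $i$. By Lemma~\ref{lem:double} these two addresses are consecutive,
and $x\prec y$. A point between $x$ and $y$ must share their common
prefix, and then have the address $v$ or $2v$ at level~$i$.
\end{proof}

\subsection{Comparing two points}

This subsection is needed only for the running time. Locating the first
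differing level by bitwise operations goes back to Chan~\cite{Cha02}, and
detecting nonzero digits by a carry is a standard word-parallel
device~\cite{FW93}. For $r\in\{0,1\}$ we store the constants
\[
   U_r=\sum_{\ell\ge0,\ \ell\equiv r \ (\mathrm{mod}\ 2)}B^{-\ell}
      =\frac{B^{2-r}}{B^2-1}
   \qquad\text{and}\qquad A_r=(B-1)U_r .
\]
Thus $\xi\wedge A_r$ keeps the digits of $\xi$ at the levels of parity
$r$, and erases the others.

\begin{lemma}\label{lem:compare}
For distinct $x,y\in[0,B)^d$, one can decide whether $x\prec y$ using
$O(d)$ operations.
\end{lemma}
\begin{proof}
Let $i$ be the first level at which $x$ and $y$ differ. We recover $x[i]$
and $y[i]$ without computing $i$. Let
\[
   z=\max_{1\le k\le d}\bigl(\max(x_k,y_k)-(x_k\wedge y_k)\bigr).
\]
The subtraction erases the ones common to $x_k$ and $y_k$. If
$x_k\neq y_k$, the leading one that survives marks the first bit where
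they differ. Hence the first nonzero digit of $z$ is $z[i]$.

Choose the $r$ for which $z\wedge A_r$ is larger; it is the parity of $i$.
Let $S$ be the set of levels $\ell$ of this parity with $z[\ell]\neq0$, so
that $\min S=i$. Adding $B-1$ to a digit produces a carry exactly when the
digit is nonzero, and the empty levels keep these carries apart. Therefore
\[
   g:=\frac{(z\wedge A_r)+A_r}{B}\wedge U_r
   \;=\;\sum_{\ell\in S}B^{-\ell}.
\]
For a coordinate $\xi$ of $x$ or $y$, the number
\[
   \mu:=\frac{\xi\wedge\bigl((B-1)g\bigr)}{g}
   =\frac{\sum_{\ell\in S}\xi[\ell]\,B^{-\ell}}{\sum_{\ell\in S}B^{-\ell}}
\]
is a weighted average of digits, and
$|\mu-\xi[i]|\le(B-1)(B^{-2}+B^{-4}+\cdots)<1/2$. It follows that
$\xi[i]=(\mu+1/2)\wedge(B-1)$.

We now have both addresses at level $i$, and we compare their keys. For
$c\ne0$, the value $\lambda(c)$ is the minimum of $t-(t\wedge(t-1))$, the
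lowest set bit of $t$, over the nonzero numbers $t=|c_k|$.
\end{proof}

\subsection{The result}

\begin{defn}
Let $m=2B+1$. For $j\in\{0,\dots,E-1\}$ and $a\in\{0,\dots,m-1\}^d$, let
\[
   f_{j,a}(x)=2^{-j}x+a/m .
\]
This is an injective map of $[0,1)^d$ into $[0,2)^d\subseteq[0,B)^d$. It
defines an ordering of $[0,1)^d$, in which $x$ precedes $y$ when
$f_{j,a}(x)\prec f_{j,a}(y)$. Let $\Pi$ be the set of these orderings.
\end{defn}

\begin{theorem}\label{thm:main}
For $d\ge1$ and $\eps\in(0,1/2]$, the set $\Pi$ consists of
$O_d(\eps^{-d}\log(1/\eps))$ orderings of $[0,1)^d$. For all distinct
$p,q\in[0,1)^d$, some ordering in $\Pi$ places $p$ before $q$, and places
between them only points $u$ with
\[
   \norm{u-p}\le\eps\norm{p-q}
   \qquad\text{or}\qquad
   \norm{u-q}\le\eps\norm{p-q}.
\]
Any two points can be compared in any ordering of $\Pi$ using $O(d)$
arithmetic and bitwise operations.
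\end{theorem}

\begin{proof}
We have $|\Pi|\le m^dE\le(65\sqrt d/\eps)^d\log_2(32\sqrt d/\eps)$. An
ordering is stored as the pair $(2^{-j},a/m)$, and a comparison applies
$f_{j,a}$ and then Lemma~\ref{lem:compare}. It remains to choose $j$ and
$a$ for a given pair $p,q$.

\smallskip
\emph{The scale.} Let $n$ be the integer for which $w=2^n(q-p)$ satisfies
$B/16<\norm{w}\le B/8$. Since $\norm{q-p}<\sqrt d<B/16$, we have $n\ge1$,
so we can write $n=iE-j$ with $i\ge1$ and $0\le j<E$. Round $w$ to a
vector $v\in\ZZ^d$ with $\norm{v-w}_\infty\le1/2$. Then $v\neq0$ because
$\norm{w}>\sqrt d$. Both $v$ and $2v$ are addresses, because
$\norm{2v}_\infty\le B/4+1<B/2$.

\smallskip
\emph{The translation.} For any choice of $a$, the map
\[
   F(x)=B^if_{j,a}(x)=2^nx+\frac Bm\cdot B^{i-1}a
\]
satisfies $F(q)=F(p)+w$. We aim $F(p)$ at the box
\[
   R=\bigl(h+v+[0,1)^d\bigr)\cap\bigl(h+2v-w+[0,1)^d\bigr).
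\]
These two unit cubes are offset by $v-w$, so all sides of $R$ have length
at least $1/2$. As $m$ is odd, $B^{i-1}a$ runs through all residues modulo
$m$ when $a$ does. Hence, modulo $B\ZZ^d$, the point $F(p)$ runs through
the whole grid $2^np+(B/m)\ZZ^d$. This grid has spacing $B/m<1/2$, so it
meets $R$. Fix $a$, and $b\in\ZZ^d$, with $F(p)\in Bb+R$. By the
definition of $R$,
\[
   \floor{F(p)}=Bb+h+v \qquad\text{and}\qquad \floor{F(q)}=Bb+h+2v .
\]

\emph{The points in between.} Apply Lemma~\ref{lem:lex} to $f_{j,a}(p)$
and $f_{j,a}(q)$. It shows that $p$ precedes $q$, and that for every $u$
between them, $F(u)$ shares a unit cube with $F(p)$ or with $F(q)$. Since
$F$ multiplies distances by $2^n$, the distance from $u$ to $p$ or to $q$
is at most
\[
   \frac{\sqrt d}{2^n}=\frac{\sqrt d}{\norm{w}}\,\norm{p-q}
   <\frac{16\sqrt d}{B}\,\norm{p-q}\le\eps\norm{p-q}. \qedhere
\]
\end{proof}

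\subsubsection{Discussion}

\paragraph*{Adjacent intervals.}
The points $u$ with a given value of $\floor{F(u)}$ form an interval of
the ordering. The proof therefore gives two small cubes, around $p$ and
around $q$, whose intersections with $[0,1)^d$ are adjacent intervals.
This is the stronger form of the property, which is also proved
in~\cite{CHJ20} and is taken as the definition in~\cite{FL22}.

\paragraph*{Other norms.}
For the $L_s$-norm, $1\le s\le\infty$, replace $\sqrt d$ by $d^{1/s}$ in
the definition of $B$ and in the proof. Nothing else changes.

\paragraph*{The number of orderings is optimal.}
One might hope to simplify further by dropping the scale parameter $j$,
and the logarithm with it. The following lemma, proved in
Appendix~\ref{app:lower}, rules this out for any construction.

\begin{lemma}\label{lem:lower}
For $\eps\le1/(4\sqrt d)$, a set of orderings that serves all pairs in
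$[0,1)^d$ has size $\Omega_d(\eps^{-d}\log(1/\eps))$.
\end{lemma}

\section{Applications}

The real-RAM data structures of~\cite{CHJ20} for closest pairs, spanners
and nearest neighbors keep the input sorted in each ordering, and access
the orderings only through comparisons. They can use $\Pi$ as it is, and
their searches become faster by a factor of $\log(1/\eps)$. We illustrate
this with their argument for nearest neighbors.

\begin{corollary}
A set $P$ of $N$ points in $[0,1)^d$ can be maintained under insertions,
deletions and $(1+\eps)$-approximate nearest neighbor queries, in
$O_d(\eps^{-d}\log(1/\eps)\log N)$ time per operation.
\end{corollary}
\begin{proof}
Keep a balanced search tree of $P$ for each ordering in $\Pi$. Answer a
query $q\in[0,1)^d\setminus P$ with the closest of its predecessors in
these trees. Let $p$ be a nearest neighbor of $q$, and let $u$ be the
predecessor of $q$ in the ordering that Theorem~\ref{thm:main} provides
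for $p,q$. Either $u=p$, or $u$ lies between $p$ and $q$. No point of $P$
is within $\eps\norm{p-q}$ of $q$, so $\norm{u-p}\le\eps\norm{p-q}$, and
hence $\norm{u-q}\le(1+\eps)\norm{p-q}$.
\end{proof}

\section{Conclusion}

One lexicographic order, viewed at $O_d(\log(1/\eps))$ scales and from
$O_d(\eps^{-d})$ positions, serves every pair of points in the cube, and
asymptotically no smaller family does. Our argument depends on
translations, so it does not extend to doubling metrics. We leave open
whether the smaller families of Gao and Har-Peled~\cite{GH24}, with their
weaker guarantee, can also be generated from a single ordering.

\appendix
\section{Proof of Lemma~\ref{lem:lower} (the lower bound)}
\label{app:lower}

\begin{proof}
Let $K=\floor{1/(4\sqrt d\,\eps)}$ and $L=\floor{\log_2(1/\eps)}$. For
$\ell=1,\dots,L$, consider the grid
\[
   Q_\ell=\frac{2^{-\ell}}{K}\,\{K,\dots,2K-1\}^d
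   \;\subseteq\;[2^{-\ell},2^{1-\ell})^d .
\]
The union $Q$ of these grids consists of $K^dL$ points of $[0,1)^d$.

Take distinct $q,u\in Q$, with $q\in Q_\ell$ and $u\in Q_{\ell'}$. We
claim that $u$ is farther than $\eps\norm{q}$ from both $0$ and $q$.
First, $\norm{u}\ge2^{-L}\sqrt d\ge\eps\sqrt d>\eps\norm{q}$. Next, if
$\ell'\le\ell+1$, then $u$ and $q$ are distinct points of the lattice
$(2^{-\ell-1}/K)\ZZ^d$. Otherwise, their first coordinates differ by more
than $2^{-\ell-1}$. In both cases,
\[
   \norm{u-q}\ge 2^{-\ell-1}/K\ge\eps\,2^{1-\ell}\sqrt d>\eps\norm{q},
\]
which proves the claim.

Thus, if an ordering serves the pair $0,q$, then no point of $Q$ lies
between $0$ and $q$ in it. This holds for at most two points $q\in Q$, one
on each side of $0$. So at least
$K^dL/2=\Omega_d(\eps^{-d}\log(1/\eps))$ orderings are needed.
\end{proof}

\end{document}
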